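# A short elementary proof of Ellis's theorem on setwise intersecting families of permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellis proved that, for $n$ large in terms of $t$, the largest $t$-set-intersecting families in $S_n$ are exactly the cosets of stabilizers of $t$-sets. We give a short, self-contained counting proof, including the case of equality. The same proof gives the Deza–Frankl conjecture. A small refinement shows that Ellis's theorem holds for $n\ge Kt^{10}$, where $K$ is an absolute constant.

## 1. Introduction

Two permutations $\sigma,\pi\in S_n$ *agree on* a set $Z\subseteq[n]$ if $\sigma(Z)=\pi(Z)$. A family $\mathcal A\subseteq S_n$ is *$t$-set-intersecting* if any two of its members agree on some $t$-element set.

**Theorem 1** (Ellis [7]). *Let $t\ge1$ and let $n$ be sufficiently large in terms of $t$. If $\mathcal A\subseteq S_n$ is $t$-set-intersecting, then $|\mathcal A|\le t!\,(n-t)!$. Equality holds only if $\mathcal A$ is a coset of the stabilizer of a $t$-set.*

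### Previous work

For $t=1$, the bound is due to Deza and Frankl [13], and the case of equality to Cameron and Ku [4] and to Larose and Malvenuto [17]. The case $t=2$ was conjectured by Körner.

Ellis's proof extends the method of Ellis, Friedgut and Pilpel [9]. It applies a weighted Hoffman bound to a matrix constructed using the representation theory of $S_n$. The original treatment of equality relied on a statement that Filmus [12] showed to be false. The 2019 erratum to [7] uses instead a structure theorem of Ellis, Filmus and Friedgut [8] for low-degree Boolean functions on $S_n$.

Later work on the setwise problem treats small values of $t$. The bound is proved for $t=2$ and all $n$ in [18], and for $t=3$ and $n\ge11$ in [2]. The cases $t=4,5$ are treated in [3].

More is known about *$t$-intersecting* families, in which any two members coincide at $t$ individual points. Deza and Frankl conjectured the bound $(n-t)!$ for large $n$. This was proved in [9], and the case of equality in [6]. Dafni, Filmus, Lifshitz, Lindzey and Vinyals [5] gave a simpler deduction of the equality case from the spectral argument. Kupavskii and Zakharov [16] gave a combinatorial proof based on the spread lemma of [1], and wider ranges of $t$ are covered in [15, 14]. These results do not imply Theorem 1: for $t\ge2$, two permutations can agree on a $t$-set without coinciding at any point.

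### What is new

Section 2 proves Theorem 1 in full and quotes no other result. The proof consists of one double count, one induction and a pigeonhole argument. It uses no eigenvalues, representation theory, hypercontractivity or spread lemma. To my knowledge, it is the first proof of Theorem 1 for general $t$ that avoids representation theory.

Section 3 is not needed for Theorem 1. It notes that the same proof gives the Deza–Frankl conjecture, and it proves the following strengthening, which also appears to be new. No explicit threshold is given in [7].

**Theorem 2.** *There is an absolute constant $K$ such that the conclusions of Theorem 1 hold whenever $n\ge Kt^{10}$.*

### The idea

We adapt the branching argument of Erdős and Lovász [10]. To learn about an unknown $\sigma\in\mathcal A$, repeatedly choose some $\pi\in\mathcal A$ and reveal a short cycle of $\pi^{-1}\sigma$. A union bound over the possible cycles gains nothing, because a random permutation has on average at least one short cycle.

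Instead we reveal the *first* short cycle, and remember that the earlier points lie in long cycles. The branches are then disjoint. A switching argument, of the kind used by Erdős and Spencer [11], shows that each round discards a constant proportion of the remaining permutations. After $O_t(\log n)$ rounds, almost every member of $\mathcal A$ has a small set witnessing its agreement with all the others. The finish is standard in spirit; compare the use of certificates in [5] and the last step of the erratum to [7].

## 2. Proof of Theorem 1

Fix $t$ and put $c=16^{-t}$. Permutations are composed from right to left.

Call a point *$\pi$-short for $\sigma$* if its cycle in $\pi^{-1}\sigma$ has length at most $t$, and *$\pi$-long for $\sigma$* otherwise. A set on which $\sigma$ and $\pi$ agree is a union of cycles of $\pi^{-1}\sigma$. Hence:

> **(∗)** If $\sigma$ and $\pi$ agree on a $t$-set $Z$, then every point of $Z$ is $\pi$-short for $\sigma$.

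A *$k$-cell with base $D$* is a set of the form
$$\Omega=\{\sigma\in S_n:\ \sigma|_D=w,\text{ and every point of }L_i\text{ is }\pi_i\text{-long for }\sigma\ \ (1\le i\le k)\}.$$
Here $D\subseteq[n]$ has size at most $kt$, the map $w:D\to[n]$ is an injection, and $\pi_i\in S_n$ and $L_i\subseteq[n]$ are arbitrary. For example, $S_n$ is a $0$-cell, and the pointwise stabilizer of a $t$-set $X$ is a $1$-cell with base $X$.

**Lemma 3** (switching). *Let $\Omega$ be a $k$-cell with base $D$, where $n\ge 8t(k+1)$, and let $\pi\in S_n$. Then at least $c|\Omega|$ members of $\Omega$ have no $\pi$-short point outside $D$.*

*Proof.* Put $\pi_{k+1}=\pi$. Given $\sigma\in\Omega$ and $x\notin D$, call a point $y$ *admissible* if $y\notin D$ and
$$y\ne(\pi_i^{-1}\sigma)^j(x)\qquad\text{for all }1\le i\le k+1\text{ and }|j|\le t.$$
This excludes at most $kt+(k+1)(2t+1)\le4t(k+1)\le n/2$ points.

For admissible $y$, let $\sigma'=\sigma\circ(x\;y)$. Passing from $\sigma$ to $\sigma'$ multiplies each $\pi_i^{-1}\sigma$ on the right by $(x\;y)$. If $x$ and $y$ lie in different cycles, these cycles merge. If they lie in the same cycle, it splits into two cycles, whose lengths are the distances along it from $x$ to $y$ and from $y$ to $x$. Both distances exceed $t$, by admissibility. So for each $i\le k+1$, every $\pi_i$-long point stays $\pi_i$-long. Since also $\sigma'|_D=\sigma|_D$, we have $\sigma'\in\Omega$.

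For $L\subseteq[n]$, let $\Omega_L$ be the set of $\sigma\in\Omega$ for which every point of $L$ is $\pi$-long. Fix $L$ and $x\notin D$. Consider the pairs $(\sigma,y)$ with $\sigma\in\Omega_L\setminus\Omega_{L\cup\{x\}}$ and $y$ admissible. By the previous paragraph, each pair produces some $\sigma'\in\Omega_L$.

Write $g=\pi^{-1}\sigma$ and $h=\pi^{-1}\sigma'$. The cycle of $x$ in $g$ has some length $\ell\le t$ and does not contain $y$. Therefore
$$h^j(y)=g^j(x)\quad(1\le j\le\ell),\qquad\text{and in particular}\quad y=h^{-\ell}(x).\tag{1}$$
Thus $\sigma'$ and $\ell$ determine $y$, and hence $\sigma$. Each $\sigma'$ therefore arises from at most $t$ pairs, which gives
$$\frac n2\,\big|\Omega_L\setminus\Omega_{L\cup\{x\}}\big|\le t\,|\Omega_L|.$$
Equivalently, $|\Omega_{L\cup\{x\}}|\ge(1-2t/n)|\Omega_L|$. Start from $L=\emptyset$ and add the points of $[n]\setminus D$ one at a time. Since $1-p\ge4^{-p}$ for $0\le p\le\frac12$, we get
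$$|\Omega_{[n]\setminus D}|\ge(1-2t/n)^n|\Omega|\ge16^{-t}|\Omega|.\qquad\blacksquare$$

Now let $\mathcal A$ be $t$-set-intersecting, and put
$$q=\lceil (t+1)c^{-1}\ln n\rceil,\qquad d=tq.$$
A *kernel* of $\sigma\in\mathcal A$ is a set $D\subseteq[n]$ with $|D|\le d$ such that every $\pi\in\mathcal A$ agrees with $\sigma$ on some $t$-subset of $D$.

**Lemma 4** (branching). *If $n>t$ and $n\ge8d$, then at most $(n-t-1)!$ members of $\mathcal A$ have no kernel.*

*Proof.* Let $\mathcal N$ be the set of members with no kernel. We show by induction on $k=0,\dots,q$ that $\mathcal N$ is covered by $k$-cells whose sizes sum to at most $(1-c)^kn!$. This suffices, because
$$(1-c)^q\,n!\le n^{-t-1}\,n!\le(n-t-1)!.$$

For $k=0$, take the single cell $S_n$. Now let $k<q$, and let $\Omega$ be a $k$-cell with base $D$ that contains some $\sigma_0\in\mathcal N$. It is enough to cover $\mathcal N\cap\Omega$ by $(k+1)$-cells of total size at most $(1-c)|\Omega|$.

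Since $|D|\le d$ and $D$ is not a kernel of $\sigma_0$, some $\pi\in\mathcal A$ agrees with $\sigma_0$ on no $t$-subset of $D$. All members of $\Omega$ coincide on $D$, so $\pi$ agrees with none of them on a $t$-subset of $D$. But $\pi$ agrees with each member of $\mathcal A$ on some $t$-set. By (∗), it follows that
$$\mathcal N\cap\Omega\subseteq\Omega^*:=\{\sigma\in\Omega:\ \sigma\text{ has a }\pi\text{-short point outside }D\}.$$
Lemma 3 gives $|\Omega^*|\le(1-c)|\Omega|$.

For $\sigma\in\Omega^*$, let $x$ be the least $\pi$-short point outside $D$, and let $C$ be the set of points in its cycle in $\pi^{-1}\sigma$. Partition $\Omega^*$ according to $(x,C,\sigma|_C)$. The values $\sigma|_C$ by themselves force $C$ to be a cycle of $\pi^{-1}\sigma$. So each part consists exactly of those members of $\Omega$ that take the given values on $C$ and for which every point of $\{1,\dots,x-1\}\setminus D$ is $\pi$-long. As $|C|\le t$, each part is a $(k+1)$-cell with base $D\cup C$. $\blacksquare$

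**Proof of Theorem 1.** Since $d=O_t(\log n)$, for large $n$ we have
$$n-t>d^{\,t+2},\qquad n\ge 8d\ge16t,\qquad c\,(n-t)>1.$$
Suppose that $|\mathcal A|\ge t!\,(n-t)!$. We show that $\mathcal A$ is contained in a coset of the stabilizer of a $t$-set. This proves both assertions.

*Step 1: many members coincide on one $t$-set.* By Lemma 4, some $\sigma\in\mathcal A$ has a kernel $D$. Every $\pi\in\mathcal A$ maps some $t$-set $Z\subseteq D$ onto $\sigma(Z)$. There are at most $\binom dt t!\le d^t$ possibilities for $(Z,\pi|_Z)$. Hence there are a $t$-set $X$ and a subfamily $\mathcal B\subseteq\mathcal A$, all of whose members have the same restriction to $X$, such that
$$|\mathcal B|\ge(n-t)!/d^t>d^2(n-t-1)!.\tag{2}$$
Let $G$ be the pointwise stabilizer of $X$, and $H$ its setwise stabilizer. After multiplying $\mathcal A$ on the left by a fixed permutation, we may assume that $\mathcal B\subseteq G$. Note that a permutation outside $H$ agrees on $X$ with no member of $G$.

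*Step 2: every member with a kernel lies in $H$.* Suppose that $\tau\in\mathcal A\setminus H$ has a kernel $E$. Each $\pi\in\mathcal B$ agrees with $\tau$ on a $t$-subset of $E$, and this subset is not $X$. So $\pi(x)=y$ for some $x\in E\setminus X$ and $y\in\tau(E)$. There are at most $d^2$ such pairs $(x,y)$, and each accounts for at most $(n-t-1)!$ members of $G$. This contradicts (2). By Lemma 4, we conclude that
$$|\mathcal A\setminus H|\le(n-t-1)!.\tag{3}$$

*Step 3: every member lies in $H$.* Suppose that $\tau\in\mathcal A\setminus H$. By Lemma 3 applied to the $1$-cell $G$, at least $c\,(n-t)!$ members of $G$ have no $\tau$-short point outside $X$. By (∗), they agree with $\tau$ on no $t$-set other than $X$. They do not agree with $\tau$ on $X$ either, so none of them belongs to $\mathcal A$. Together with (3), this gives
$$|\mathcal A|\le|H|-c\,(n-t)!+(n-t-1)!<|H|=t!\,(n-t)!,$$
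a contradiction. Hence $\mathcal A\subseteq H$. $\blacksquare$

## 3. Two by-products

### 3.1. The Deza–Frankl conjecture

**Corollary 5** ([9, 6]). *For $n$ large in terms of $t$, a $t$-intersecting family in $S_n$ has at most $(n-t)!$ members. Equality holds only for cosets of pointwise stabilizers of $t$-sets.*

*Proof.* In Section 2, read "agree on $Z$" as $\sigma|_Z=\pi|_Z$. Lemma 3 does not involve agreement. Lemma 4 uses only (∗) and the fact that agreement on $Z$ depends only on the restrictions to $Z$, and both remain true. Steps 1–3 then apply with $H=G$ and with $(n-t)!$ in place of $t!\,(n-t)!$. $\blacksquare$

### 3.2. A polynomial threshold

To prove Theorem 2, we first improve the constant $c$ by weighting the same switchings.

**Lemma 6.** *If $n\ge16t(k+1)$, then Lemma 3 holds with $c=(et)^{-2}$.*

*Proof.* For $\sigma\in\Omega$, let $r(\sigma)$ be the number of cycles of $\pi^{-1}\sigma$ that have length at most $t$ and are not contained in $D$. Let $a_r$ be the number of $\sigma\in\Omega$ with $r(\sigma)=r$, and put $a_{-1}=0$. We must show that $a_0\ge(et)^{-2}|\Omega|$.

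Consider the triples $(\sigma,x,y)$ in which $\sigma\in\Omega$, the point $x\notin D$ is $\pi$-short for $\sigma$, and $y$ is admissible. Give such a triple the weight $1/|C\setminus D|$, where $C$ is the cycle of $x$ in $\pi^{-1}\sigma$. At least $3n/4$ points are admissible, so the triples with a given $\sigma$ have total weight at least $\frac34n\,r(\sigma)$. Passing to $\sigma'=\sigma\circ(x\;y)\in\Omega$ merges $C$ with the cycle of $y$. Hence $r(\sigma')$ is $r(\sigma)-1$ or $r(\sigma)-2$.

Conversely, fix $\sigma'$ and $x$, and put $h=\pi^{-1}\sigma'$. By (1), a triple producing $\sigma'$ is determined by $\ell=|C|$, through
$$C=\{x,h^{-1}(x),\dots,h^{-(\ell-1)}(x)\},\qquad y=h^{-\ell}(x).$$
Since $y\notin C\cup D$, a triple with larger $\ell$ has strictly larger $|C\setminus D|$. So these triples have total weight at most $\lambda:=1+\frac12+\dots+\frac1t\le1+\ln t$. Summing over $x$ and $\sigma'$ gives
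$$\tfrac34n\,r\,a_r\le n\lambda\,(a_{r-1}+a_{r-2})\qquad(r\ge1).$$
Thus the polynomial $f(z)=\sum_r a_rz^r$ satisfies $f'(z)\le\frac43\lambda(1+z)f(z)$ for $z\ge0$. It follows that $f(z)\exp\!\big(-\frac43\lambda(z+z^2/2)\big)$ is non-increasing on $[0,1]$. Therefore
$$|\Omega|=f(1)\le e^{2\lambda}f(0)\le(et)^2a_0.\qquad\blacksquare$$

**Proof of Theorem 2.** Take $c=(et)^{-2}$, define $q$, $d$ and kernels as before, and put $R=2d^2$. Now $d=O(t^4\log n)$. So if $K$ is large enough and $n\ge Kt^{10}$, then
$$n-t\ge2e(t+1)R,\qquad n\ge16d\ge32t,\qquad c\,(n-t)>1.$$
The proof of Lemma 4 goes through with Lemma 6 in place of Lemma 3.

Suppose that $|\mathcal A|\ge t!\,(n-t)!$. We replace Steps 1 and 2 by the choice of an extremal restriction, a device from [1, 16]. Identify each permutation with its graph in $[n]^2$. For $S\subseteq[n]^2$, let $\mathcal A[S]$ be the set of members of $\mathcal A$ containing $S$. Choose $S$ to maximize $R^{|S|}|\mathcal A[S]|$. Then $\mathcal A[S]$ is nonempty, so $S$ is a partial bijection. Moreover, each pair outside $S$ lies in at most $|\mathcal A[S]|/R$ members of $\mathcal A[S]$.

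Let $\sigma\in\mathcal A$ have a kernel $D$. Since $d^2<R$, some $\pi\in\mathcal A[S]$ contains no pair of $(D\times\sigma(D))\setminus S$. This $\pi$ agrees with $\sigma$ on a $t$-set $Z\subseteq D$, so $\pi|_Z\subseteq S$. Thus every $\sigma$ with a kernel satisfies
$$\sigma(Z)=S(Z)\quad\text{for some $t$-subset $Z$ of the domain of }S.\tag{4}$$
Some member has a kernel, so $|S|=t+j$ with $j\ge0$.

By (4), the members with a kernel are covered by $\binom{t+j}{t}t!\le(t+1)^j\,t!$ families $\mathcal A[T]$ with $|T|=t$. By the choice of $S$, each of these has size at most $R^j|\mathcal A[S]|\le R^j(n-t-j)!$. Apply the inequality $m!/(m-j)!\ge(m!)^{j/m}\ge(m/e)^j$ with $m=n-t$. Together with Lemma 4, this gives
$$|\mathcal A|-(n-t-1)!\le t!\,(n-t)!\left(\frac{e(t+1)R}{n-t}\right)^{j}\le2^{-j}\,t!\,(n-t)!.$$
Since $n-t>2$, this forces $j=0$.

So the domain of $S$ is a $t$-set $X$. After a left multiplication, we may assume that $S$ is the identity on $X$. By (4), every member with a kernel lies in the setwise stabilizer $H$ of $X$, so (3) holds. Step 3, with Lemma 6 in place of Lemma 3, now gives $\mathcal A\subseteq H$. $\blacksquare$

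The exponent $10$ has not been optimized. Ellis [7] conjectures that the bound $t!\,(n-t)!$ holds for all $n\ge t$; the argument here does not reach that range.

## References

1. R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, *Ann. of Math.* 194 (2021), 795–815.
2. A. Behajaina, R. Maleki, A. T. Rasoamanana and A. S. Razafimahatratra, 3-setwise intersecting families of the symmetric group, arXiv:2010.00229.
3. A. Behajaina, R. Maleki and A. S. Razafimahatratra, On the intersection density of the symmetric group acting on uniform subsets of small size, arXiv:2201.09727.
4. P. J. Cameron and C. Y. Ku, Intersecting families of permutations, *European J. Combin.* 24 (2003), 881–890.
5. N. Dafni, Y. Filmus, N. Lifshitz, N. Lindzey and M. Vinyals, Complexity measures on the symmetric group and beyond, arXiv:2010.07405.
6. D. Ellis, Stability for $t$-intersecting families of permutations, *J. Combin. Theory Ser. A* 118 (2011), 208–227.
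7. D. Ellis, Setwise intersecting families of permutations, *J. Combin. Theory Ser. A* 119 (2012), 825–849; erratum (2019) in arXiv:1106.0725.
8. D. Ellis, Y. Filmus and E. Friedgut, Low-degree Boolean functions on $S_n$, with an application to isoperimetry, *Forum Math. Sigma* 5 (2017).
9. D. Ellis, E. Friedgut and H. Pilpel, Intersecting families of permutations, *J. Amer. Math. Soc.* 24 (2011), 649–682.
10. P. Erdős and L. Lovász, Problems and results on 3-chromatic hypergraphs and some related questions, in *Infinite and Finite Sets*, North-Holland, 1975, 609–627.
11. P. Erdős and J. Spencer, Lopsided Lovász local lemma and Latin transversals, *Discrete Appl. Math.* 30 (1991), 151–154.
12. Y. Filmus, A comment on Intersecting Families of Permutations, arXiv:1706.10146.
13. P. Frankl and M. Deza, On the maximum number of permutations with given maximal or minimal distance, *J. Combin. Theory Ser. A* 22 (1977), 352–360.
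14. N. Keller, A. Kupavskii, N. Lifshitz and O. Sheinfeld, A complete intersection theorem for large permutation groups, arXiv:2607.00318.
15. N. Keller, N. Lifshitz, D. Minzer and O. Sheinfeld, On $t$-intersecting families of permutations, *Adv. Math.* 445 (2024).
16. A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, arXiv:2203.13379.
17. B. Larose and C. Malvenuto, Stable sets of maximal size in Kneser-type graphs, *European J. Combin.* 25 (2004), 657–673.
18. K. Meagher and A. S. Razafimahatratra, 2-intersecting permutations, arXiv:2005.00139.
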